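\documentclass{article}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\renewcommand{\Pr}{{\rm Pr}}
\newcommand{\E}{{\rm E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{Beyond the Poisson term: enumeration by girth with the Lov\'asz Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu and Sz\'ekely used the lopsided Lov\'asz Local Lemma to enumerate graphs by degree sequence and girth, in a range where a Poisson formula holds. We find the next term of the formula. For $d$-regular graphs on $n$ vertices with girth at least $g$, this gives asymptotics in closed form whenever $g(d-1)^{g-1}=o(n)$. The best earlier range, due to McKay, Wormald and Wysocka, was $(d-1)^{2g-3}=o(n)$. For fixed $d$ the admissible girth is doubled, and the new range is optimal for the formula up to an additive $O(\log\log n)$ in $g$. As a consequence, we find the exact threshold at which the Poisson formula starts to fail, and we count triangle-free regular graphs for $d=o(n^{1/3})$. We also treat regular bipartite graphs, and we extend the range of Lu and Sz\'ekely for general degree sequences.
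\end{abstract}

\section{The Local Lemma in the configuration model}
We take up the enumeration problem of Lu and Sz\'ekely \cite{LS} and keep their terminology. Let $d_1,\dots,d_n$ be positive integers with even sum $N$ and maximum $\Delta$, and put
\[\nu=\frac1N\sum_i d_i(d_i-1).\]
In the {\em configuration model} \cite{Bol}, vertex $i$ carries $d_i$ {\em mini-vertices}, and $\alpha$ is a uniform random perfect matching of all the mini-vertices. It projects to a multigraph on the $n$ vertices. We call a partial matching a path or a cycle if its projection is one. Loops and double edges are cycles of length 1 and 2.

Let $P_g$ be the probability that $\alpha$ has no cycle shorter than $g$. For $g\ge3$, the number of labelled graphs with the given degrees and girth at least $g$ is exactly
\begin{equation}\label{count}
P_g\,\frac{(N-1)!!}{\prod_i d_i!}.
\end{equation}

For a partial matching $M$, let $A_M$ be the event $M\subseteq\alpha$. Two matchings {\em conflict} if their union is not a matching. We need one outside result. Its first part is \cite[Theorem 3]{LS}. Its second part is then the conditional form of the lopsided Local Lemma \cite{ES}; see the proof of \cite[Theorem 1]{LS}.

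\begin{lemma}\label{LLL}
Let $\M$ be a family of matchings in $K_N$ or $K_{N,N}$.
\begin{enumerate}[{\rm (i)}]
\item If no member of $\M$ conflicts with the matching $M$, then
\[\Pr(\wedge_{C\in\M}\overline{A_C}\mid A_M)\le\Pr(\wedge_{C\in\M}\overline{A_C}).\]
\item Suppose that $x_C\in[0,1)$ and $\Pr(A_C)\le x_C\prod(1-x_{C'})$ for all $C\in\M$, the product being over the $C'\in\M$ in conflict with $C$. Then for all $\M_0\subseteq\M$,
\[\Pr(\wedge_{C\in\M}\overline{A_C})\ge\Pr(\wedge_{C\in\M_0}\overline{A_C})\prod_{C\in\M\setminus\M_0}(1-x_C).\]
\end{enumerate}
\end{lemma}

Lu and Sz\'ekely \cite[Theorem 9]{LS} obtained the Poisson formula
\begin{equation}\label{poisson}
P_g\sim\exp\Bigl(-\sum_{i=1}^{g-1}\frac{\nu^i}{2i}\Bigr)
\end{equation}
under conditions that include $g^6\Delta^2\nu^{2g-4}=o(N)$. They explained why their bounds cannot supply a further term in the exponent. For $d$-regular graphs the best known range for (\ref{poisson}) is $(d-1)^{2g-3}=o(n)$ \cite{MWW}. Beyond it, short cycles begin to share edges.

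In this paper we determine the next term. Our main result, Theorem~\ref{regular}, shows that for regular graphs it has order $(d-1)^{\lfloor3(g-1)/2\rfloor}/n$, and that nothing else contributes as long as $g(d-1)^{g-1}=o(n)$. Pairs of overlapping cycles cancel out. What remains is essentially the expected number of theta subgraphs whose three cycles are all shorter than $g$. Theorem~\ref{bipartite} is the bipartite analogue. For irregular degrees the pairs do not cancel, and Theorem~\ref{general} gives their contribution when $g\Delta^2\nu^{(3g-5)/2}=o(N)$.

We use the Local Lemma only for an a priori upper bound. We plant the subsets of a cycle by the standard switching coupling, and take an alternating sum over the subsets. This sum vanishes unless other short cycles cover the planted one. The principle that an edge covered only once contributes little is familiar from Bordenave's proof of Friedman's theorem \cite{Bor} and from work of Puder and Parzanchevski on word maps \cite{PP}. Here we need it under a conditioning of very small probability. Corrections to the Poisson term for random graphs without degree constraints were found by Stark and Wormald \cite{SW}.

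Some questions remain. We expect subdivisions of $K_4$ to add a term of order $(g(d-1)^{g-1}/n)^2$, which would make the hypothesis of Theorem~\ref{regular} exactly sharp for every $g$. We do not prove this. For irregular degrees we do not reach the range $\nu^g\le N^{1-\epsilon}$, and unlike \cite{LS} we do not treat arbitrary sets of forbidden cycle lengths.

\section{Some general results on planted matchings}\label{gen}
In this section the degrees are arbitrary, with $\nu\ge2$. Fix an integer $k\ge1$ and $s\in[0,1]$. Put
\[L=\frac{\Delta^2}{\nu N},\qquad \lambda=L\nu^k,\qquad\hbox{and assume}\quad k\lambda=o(1).\]
Asymptotics refer to $N\to\infty$. Implied constants, and constants called $c$, are absolute. We often use that $L\ge\Delta/N$, that any fixed power of $k$ is $O(\nu^{k/6})$, and hence that any fixed power of $k$ is $o(1/L)$.

A cycle is {\em short} if its length is at most $k$. Put $t_j=1$ for $j<k$ and $t_k=1-s$. For a matching $H$, let $W_H$ be the product of $1-t_{|C|}$ over the short cycles $C\subseteq\alpha$ that are not contained in $H$. Set
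\[W=W_\emptyset,\qquad Z=\E(W),\qquad \psi(H)=\E(W_H\mid A_H)/Z.\]
For a set $Y$ of mini-vertices, let $W^Y$ be the same product over the short cycles of $\alpha$ that avoid $Y$.

\begin{lemma}\label{apriori}
We have $Z>0$, and for all $Y$ and all matchings $M$,
\[\E(W^Y\mid A_M)\le Z\exp\bigl(O((|Y|+|M|)\lambda/\Delta)\bigr).\]
\end{lemma}
\pf A {\em corner} is an ordered pair of distinct mini-vertices at one vertex. There are $\nu N$ corners. At most $\Delta(\nu N)^{j-1}$ cycles of length $j$ use a given mini-vertex, so the short cycles through it have total probability $O(\lambda/\Delta)$. Hence $x_C=2\Pr(A_C)$ satisfies the condition of Lemma~\ref{LLL}(ii) for any family of short cycles.

Put each short cycle $C$ into $\M$ independently with probability $t_{|C|}$. Let $\M_0$ consist of the members that avoid $Y$ and the mini-vertices of $M$. Apply Lemma~\ref{LLL}(i) to $\M_0$, then apply part (ii), and average over $\M$. \qed

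As a function of $s$, $Z$ equals $P_k$ at $s=1$ and $P_{k+1}$ at $s=0$. Differentiating gives
\begin{equation}\label{interp}
\log P_k-\log P_{k+1}=\int_0^1\sum_\gamma\Pr(A_\gamma)\psi(\gamma)\,ds,
\end{equation}
where $\gamma$ runs over all cycles of length $k$. Each $\gamma$ is described by $2k$ sequences of $k$ corners at distinct vertices, and no vertex has more than a fraction $L$ of the corners. Also $\Pr(A_M)=1/((N-1)(N-3)\cdots(N-2|M|+1))$. Therefore
\begin{equation}\label{mean}
\sum_\gamma\Pr(A_\gamma)=\frac{\nu^k}{2k}\bigl(1+O(k^2L)\bigr).
\end{equation}

To estimate $\psi$ we use planting. Let $K$ be a matching with at most $2k$ edges that projects to a path, a cycle, or a {\em theta graph} (three internally disjoint paths with common ends). Choose a set $\Gamma\subseteq K$ of {\em marked} edges, and put $K_0=K\setminus\Gamma$. Let $Y$ be the set of all mini-vertices at the vertices of $K$. For a random variable $X$ write
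\[\av X=\E(W^YX\mid A_{K_0})/Z.\]
We identify events with their indicators.

For $\alpha\supseteq K_0$ and $S\subseteq\Gamma$, the union $\alpha\cup S$ splits into alternating paths and cycles. Let $\alpha^S$ consist of $S$ together with one edge joining the two ends of each of these paths. The map $\alpha\mapsto\alpha^S$ commutes with permutations of the mini-vertices not covered by $K_0\cup S$. So $\alpha^S$ is uniform among the perfect matchings containing $K_0\cup S$.

We need some vocabulary for the cycles of $\alpha^S$.
\begin{itemize}
\item A {\em terminal} is an element of $Y$ not covered by $K_0$. It is a {\em port} if it is covered by $\Gamma$.
\item A {\em chord} is a path of positive length between two distinct terminals, with all inner vertices outside $K$. The two terminals may lie at the same vertex.
\item A {\em path passage} $P$ is a path in $K$ with $a(P)\ge0$ edges, together with two distinct terminals, one at each end of the path, that its edges do not cover. These terminals are the {\em ends} of $P$.
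\item A {\em jump} $P$ is a marked edge, with its two ports as ends and with $a(P)=-1$. A {\em passage} is a path passage or a jump.
\item A passage {\em touches} the marked edges that it contains and those that cover one of its ends.
\end{itemize}

Let $C$ be a cycle of $\alpha^S$ that is neither contained in $K_0\cup S$ nor a cycle of $\alpha$ avoiding $Y$. Replace each edge of $C$ outside $K_0\cup S$ by its alternating path. We obtain a cyclic sequence $Q_1,P_1,\dots,Q_j,P_j$ of edge-disjoint chords of $\alpha$ and passages, in which
\[|C|=\sum_i|Q_i|+\sum_ia(P_i).\]
We call this sequence a {\em circuit} of $\alpha$, and denote it by $C$ as well. It arises from exactly those $S$ that contain the marked edges of its passages and omit the marked edges that cover an end of one of its path passages. Let $\chi_C(S)$ be the indicator of this condition. It depends only on the touched edges. Cycles of $\alpha$ that avoid $Y$ survive in every $\alpha^S$, and so
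\begin{equation}\label{plant}
\psi(K_0\cup S)=\av{f(S)},\qquad f(S)=\prod_C\bigl(1-t_{|C|}\chi_C(S)\bigr),
\end{equation}
where $C$ runs over the short circuits of $\alpha$.

Put $\rho=(1+1/k)/N$, so that $(\rho N)^{O(k)}=O(1)$. From each vertex, $K$ has $O(1)$ paths of each length. Hence, for every terminal $z$,
\begin{equation}\label{pass}
\sum_{P\ \mathrm{with\ end}\ z}\nu^{-a(P)}=O(\Delta),\qquad\sum_P\nu^{-a(P)}=O(k\Delta^2).
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}[{\rm (i)}]
\item If $M$ is a union of chords and $|M|=O(\Delta k^2)$, then $\av{A_M}\le2\rho^{|M|}$.
\item For $j\le3$, the sum of $\rho^{|Q_1|+|Q_2|+\cdots}$ over all possible short circuits with at least $j$ chords is $O(k\lambda(k^2L)^{j-1})$.
\item $\psi(K)=1+O(k\lambda)$.
\end{enumerate}
\end{lemma}
\pf Part (i) follows from Lemma~\ref{apriori}, since $|Y|=O(k\Delta)$ and both $\lambda/\Delta$ and $\Delta k^2/N$ are $o(1/k)$.

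For (ii), two given terminals are joined by at most $(\nu N)^{i-1}$ chords of length $i$. The chords of a short circuit have at most $k-\sum a(P_i)\le3k$ edges in total. By (\ref{pass}), the circuits with exactly $j$ chords contribute at most $(3k)^{j-1}\nu^k(ckL)^j$. Now sum over $j$.

For (iii), take $\Gamma=K$. By (\ref{plant}), $\psi(K)-1=\av{f(K)-f(\emptyset)}$. The difference vanishes if there is no short circuit, so (i) and (ii) apply. \qed

\section{Upper bounds for alternating sums in the regular model}\label{upper}
Now let all degrees equal $d\ge3$, and write $q=\nu=d-1$. Then $L\asymp1/n$ and $q^{k+1}/N\le\lambda\asymp q^k/n$. Let $\gamma$ be a cycle of length $k$. We consider two cases.
\begin{itemize}
\item[] {\bf Case I.} $K=R=\gamma$. Put $\ell=h=k$.
\item[] {\bf Case II.} $K=\gamma\cup R$ is a theta graph. Here $R$ is a path of length $\ell$ between vertices $u,v$ at distance $a$ on $\gamma$, and $1\le\ell\le a\le k/2$. Put $h=\ell+a$.
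\end{itemize}
In both cases $|R|=\ell$, and $h\le k$ is the girth of $K$. Orient $R$. If $d\ge4$, mark all its edges. If $d=3$, mark its first, third, fifth, \dots\ edges. This choice ensures that
\begin{equation}\label{few}
2^{|\Gamma|}\le2q^{2\ell/3}.
\end{equation}

A chord is {\em double} if its ends are not ports and it forms short one-chord circuits with two different passages. In Case I a double chord $Q$ has exactly two such circuits $C_1,C_2$, and we put $t_Q=t_{|C_1|}t_{|C_2|}$. The aim of this section is the following estimate.

\begin{theorem}\label{alt}
Let $D=\sum_{S\subseteq\Gamma}(-1)^{|\Gamma\setminus S|}\psi(K_0\cup S)$. In Case I,
\[D=\sum_{Q\ \mathrm{double}}t_Q\,\Pr(A_Q\mid A_{K_0})\,\psi(\gamma\cup Q)+O(k^2L).\]
In Case II, $D=O(\lambda q^{-\ell}+k\lambda q^{-h/2})$.
\end{theorem}

We need three lemmas. All chords in them have length at most $k+2$, and all unions of chords are matchings.

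\begin{lemma}\label{walk}
Let $M$ be a union of chords, and let $z,z'$ be terminals. Sum over chords $Q$ that do not conflict with $M$.
\begin{enumerate}[{\rm (i)}]
\item The sum of $\rho^{|Q\setminus M|}q^{1-|Q|}$ over the chords with end $z$ is $O(1)$.
\item The sum of $\rho^{|Q\setminus M|}$ over the chords $Q\not\subseteq M$ from $z$ to $z'$ of length at most $j$ is $O(q^{j-1}/N)$.
\end{enumerate}
\end{lemma}
\pf We may replace $\rho$ by $1/N$. Consider the following random walk from $z$. Move to the $M$-partner of the current mini-vertex, or to a uniform random mini-vertex if it has no partner. Stop if this lands in $Y$. Otherwise move to one of the $q$ other mini-vertices at the same vertex, chosen uniformly, and repeat. The walk traces $Q$ with probability $N^{-|Q\setminus M|}q^{1-|Q|}$. These events are disjoint, which proves (i).

For (ii), fix the length $i$ of $Q$, and split $Q$ at its last edge outside $M$. Suppose that the part after this edge has $b$ edges. A walk from $z'$ traces that part backwards, up to the first mini-vertex not covered by $M$, with probability $q^{-b}$. Hence the sum of $q^{-b}$ over all possible last parts is at most 1. Given the last part, the walk from $z$ shows that the possible first parts contribute at most $q^{i-b-1}$. The splitting edge contributes $1/N$. So the total for length $i$ is at most $q^{i-1}/N$. \qed

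Call a terminal {\em active} if it is an end of a chord in a short circuit of $\alpha$ with at most two chords. Let $J$ be the number of active terminals.

\begin{lemma}\label{moment}
If $M$ is a union of $m\le k+1$ chords, then $\av{4^JA_M}=O(16^m\rho^{|M|})$.
\end{lemma}
\pf Let $M'$ be a union of chords that does not cover the terminal $z$. Consider the possible short circuits with at most two chords, one of which, $Q_1$, has end $z$. We claim that the sum of $\rho^{e}$ over these circuits is $O(q^k/N)$, where $e$ counts their chord edges outside $M'$.

With one chord, Lemma~\ref{walk}(ii) and (\ref{pass}) give $\sum_PO(q^{k-a(P)-1}/N)=O(q^k/N)$. With two chords, start from $z$ and choose a passage $P_1$, a chord $Q_2$, a passage $P_2$, and finally $Q_1$. Its edge at $z$ is new, so the last choice contributes $O(q^{k-a(P_1)-|Q_2|-a(P_2)-1}/N)$. By (\ref{pass}) and Lemma~\ref{walk}(i), the sum is $O(q\cdot q^{-1}\cdot q\cdot q^{k-1}/N)$. This proves the claim.

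Order the $O(kd)$ terminals. Starting from $M$, repeatedly take the first uncovered active terminal and add the chords of a circuit that makes it active. If this ends after $i$ steps, then $J\le2m+4i$. The chosen terminals form an increasing sequence. By Lemma~\ref{basic}(i) and the claim,
\[\av{4^JA_M}\le2\cdot16^m\rho^{|M|}\sum_{i\ge0}\frac{(ckd\,q^k/N)^i}{i!}\le2\cdot16^m\rho^{|M|}e^{O(k\lambda)}.\]
\qed

A {\em witness} is a union $M$ of $m\le k+1$ chords, and its {\em weight} is $16^m\rho^{|M|}$. One of the two passages of a double chord has at least $h/2$ edges. Hence
\begin{equation}\label{double}
\sum_{Q\ \mathrm{double}}\rho^{|Q|}=O\Bigl(\sum_{P:\,a(P)\ge h/2}\frac{q^{k-a(P)-1}}N\Bigr)=O(k\lambda q^{-h/2}).
\end{equation}

\begin{lemma}\label{cover}
There is a set of witnesses, of total weight $O(k^2L)$ in Case I and $O(\lambda q^{-\ell}+k\lambda q^{-h/2})$ in Case II, with the following property. Let $\F$ be a family of short circuits of $\alpha$, each with at most two chords, that touches every marked edge. In Case I assume that $\F$ does not contain both circuits of a double chord. Then $\alpha$ contains one of the witnesses.
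\end{lemma}
\pf First take as witnesses the chord sets of all short two-chord circuits. By Lemma~\ref{basic}(ii) their weight is $O(k^3\lambda L)$.

In Case II, also take the chords of the short one-chord circuits whose passage is a path containing both $u$ and $v$. Such a passage consists of one of three $u$--$v$ paths, each of length at least $\ell$, extended at both ends. So $\sum q^{-a(P)}=O(q^{2-\ell})$ over these passages, and the weight is $O(\lambda q^{-\ell})$. Take the double chords too, and use (\ref{double}).

We may now assume that $\F$ consists of one-chord circuits $(Q_i,P_i)$, $1\le i\le m$, that each passage touches consecutive marked edges (cyclically in Case I), and that no two circuits come from the same double chord. We may also assume that $\F$ is minimal. Thus each $P_i$ touches a marked edge that no other passage touches, and $m\le k$.

From a given terminal, passages can reach marked edges in at most two directions along $R$, and from a port in only one. Passages with a common end and the same direction touch nested sets. By minimality, a terminal is an end of at most two of the $P_i$, and a port of at most one. So the multigraph on the terminals that joins the two ends of each $P_i$ is a disjoint union of paths and cycles.

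Suppose that it has a cycle. No terminal on this cycle is a port, so its passages are paths, and they touch only edges that they contain. Their sum modulo 2 is an even subgraph of $K$. By minimality it contains a marked edge, and hence it is a cycle containing $R$. By minimality again, these passages are all the passages of $\F$. In this situation we call $\F$ {\em closed}, and we have $\sum a(P_i)\ge h$.

\smallskip\noindent{\em Families that are not closed, or in which some chord has an edge in no other chord.} If $\F$ is not closed, there is an order, depending only on the passages, in which every chord has an end not used earlier. In the other case, one of $m$ cyclic rotations puts last a chord with an edge of its own. Either way each chord brings a new edge. By Lemma~\ref{walk}(ii), for given passages the unions of the chords have weight at most $\prod_i(cq^{k-a(P_i)-1}/N)$.

The first edges touched by the $P_i$ are distinct. They split $\Gamma$ into $m$ blocks of consecutive marked edges, and by minimality each $P_i$ runs through the block that starts with its first edge. There are at most $\binom km$ splittings in Case I and $\binom k{m-1}$ in Case II. Suppose that block $i$ extends over $u_i$ edges of $R$. Then $\sum u_i=\ell$ if $d\ge4$, and $\sum u_i\ge\ell-m$ if $d=3$. In both cases $\prod q^{-u_i}\le2^mq^{-\ell}$.

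The sum of $q^{-a(P)}$ over the passages that run through block $i$ is $O(q^{2-u_i})$. Indeed, for $u_i\ge2$ such a passage contains the $u_i-2$ inner edges. On each side it either stops at a port, or continues for $j\ge1$ edges and stops at one of $O(d)$ terminals, and $1+\sum_{j\ge1}dq^{-j}=O(1)$. For $u_i=1$, the passages containing the edge and those ending at its ports each contribute $O(q)$.

Each splitting therefore contributes at most $(c\lambda)^mq^{-\ell}$. As $k\lambda=o(1)$, the sum over $m\ge1$ is $O(k\lambda q^{-k})=O(kL)$ in Case I and $O(\lambda q^{-\ell})$ in Case II.

\smallskip\noindent{\em Closed families in which every edge of $U=\bigcup Q_i$ lies in at least two chords.} Here $m\ge3$, since $m=2$ would give a double chord. Also
\[|U|\le\tfrac12\sum|Q_i|\le(mk-h)/2.\]
Regard the $m$ terminals of $U$ as leaves. Then $U$ is connected, so $j\ge m-1$, where $j$ is $|U|$ minus the number of vertices of $U$ outside $K$.

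We can build $U$ by attaching $j$ paths to $K$ one after another. Each has length at most $k$, has new inner vertices, and has its ends among the $O(k^2)$ vertices already present. A path of length $i$ can be chosen in $O(k^4d^2)(qN)^{i-1}$ ways. So for given $m$ and $j$ the weight of these $U$ is at most $c^m(ck^5L)^jq^{(mk-h)/2}$. Since $k^{15}Lq^{k/2}=o(1)$, the terms with $j\ge3$ add up to $O(L^2q^{(3k-h)/2})$.

There remains $m=3$, $j=2$, when $U$ is a tree with three legs. There are $O(k^3d^3)$ choices of the passages. The three nonnegative integers $s_i=k-a(P_i)-|Q_i|$ then determine the lengths of the legs, and $|U|\le(3k-h-\sum s_i)/2$. For given terminals and lengths there are at most $q^{|U|-1}N^{|U|-2}$ trees. Summing over the $s_i$ gives weight
\[O(k^3L^2q^{(3k-h)/2})=O(k^3\lambda^2q^{-(k+h)/2}).\]
This also bounds the weight $O(k^3\lambda L)$ found at the start. It is $O(k^2L)$ in Case I and $O(\lambda q^{-h/2})$ in Case II. \qed

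\noindent{\bf Proof of Theorem~\ref{alt}:} For a family $\F$ of short circuits of $\alpha$, put
\[\partial\F=\sum_{S\subseteq\Gamma}(-1)^{|\Gamma\setminus S|}\prod_{C\in\F}\bigl(1-t_{|C|}\chi_C(S)\bigr).\]
By (\ref{plant}), $D=\av{\partial\F_0}$, where $\F_0$ is the family of all short circuits of $\alpha$. Clearly $\partial\F=0$ unless $\F$ touches every marked edge.

Let $B$ be the event that some short circuit has at least three chords. On $B$ we use $|\partial\F|\le2^{|\Gamma|}$. By Lemma~\ref{basic} and (\ref{few}), the contribution of $B$ is $O(k^5\lambda L^2q^{2k/3})=O(\lambda L)$, which is within both error terms.

Outside $B$ we claim that $|\partial\F|\le2\cdot4^J$. Cut $R$ at the vertices that carry active terminals, obtaining at most $J+1$ segments. Let each marked edge with an active port form a group by itself, and let the other marked edges of each segment form one group. There are at most $2J+1$ groups. Each $\chi_C(S)$ depends on a group only through whether $S$ contains the whole group. So the alternating sum over the subsets of a group reduces to a difference of two terms, and the claim follows.

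Lemmas~\ref{moment} and~\ref{cover} now finish Case II.

In Case I, let $T$ be the number of double chords in $\alpha$. For such a chord $Q$, with circuits $C_1,C_2$, put
\[G_Q=t_Q\prod_{C\in\F_0\setminus\{C_1,C_2\}}\bigl(1-t_{|C|}\chi_C(\Gamma)\bigr)\in[0,1].\]
The product $\chi_{C_1}(S)\chi_{C_2}(S)$ is the indicator of $S=\Gamma$. Therefore, when $T=1$, the identity $(1-x)(1-y)=xy+(1-x)+(1-y)-1$ gives
\[\partial\F_0-G_Q=\partial(\F_0\setminus\{C_1\})+\partial(\F_0\setminus\{C_2\})-\partial(\F_0\setminus\{C_1,C_2\}).\]
Outside $B$, Lemma~\ref{cover} applies to the three families on the right, and to $\F_0$ itself when $T=0$.

For $T\ge2$ we add the unions of two distinct double chords to the witnesses. By Lemma~\ref{walk}(ii), used as in (\ref{double}), the sum of their weights over all pairs is $O((k\lambda q^{-k/2})^2)=O(k^2L)$. This also bounds $\av{T(T-1)}$, and $\sum_QG_Q\le T(T-1)$ when $T\ge2$. By Lemma~\ref{moment} we conclude that
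\[D=\sum_{Q\ \mathrm{double}}\av{A_QG_Q}+O(k^2L).\]
A double chord $Q$ covers no port. So, given $A_Q$, the matching $\alpha^\Gamma$ is uniform among those containing $\gamma\cup Q$, and $W^YG_Q$ is the value of $t_QW_{\gamma\cup Q}$ at $\alpha^\Gamma$. Hence $\av{A_QG_Q}=t_Q\Pr(A_Q\mid A_{K_0})\psi(\gamma\cup Q)$. \qed

\section{Asymptotic results in the configuration model}
\subsection{Applications I: Regular graphs of given girth}
For fixed $d$ and $g$, formula (\ref{poisson}) goes back to Bollob\'as \cite{Bol} and Wormald \cite{Wor}. For $g=3$, McKay and Wormald \cite{MW} found the correction $-d^3/(12n)$ and reached $d=o(n^{1/2})$. For general $g$, McKay, Wormald and Wysocka \cite{MWW} proved (\ref{poisson}) when $(d-1)^{2g-3}=o(n)$.

Johnson \cite{Joh} later showed that the numbers of cycles of length at most $r$ are close to Poisson in total variation when $\sqrt r(d-1)^{3r/2-1}=o(n)$. Such an additive estimate does not determine a probability as small as $P_g$. For fixed $d$ and girth $\beta\log_{d-1}n$ with $\beta<1$, Linial and Simkin \cite{LiSi} gave the lower bound $(\Omega(n))^{dn/2}$ on the number of graphs. DeCamillis and Gao \cite{DG} record that the asymptotic probability of having no triangle is open for sparse regular graphs with $d=\Omega(n^{1/5})$.

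\begin{theorem}\label{regular}
Let $d=d(n)\ge3$ and $g=g(n)\ge3$, with $dn$ even and
\begin{equation}\label{range}
g(d-1)^{g-1}=o(n).
\end{equation}
Put $c_g=d+2$ for odd $g$, and $c_g=3d-2$ for even $g$. Then the number of labelled $d$-regular graphs on $n$ vertices with girth at least $g$ is
\[\frac{(dn-1)!!}{(d!)^n}\exp\Biggl(-\sum_{i=1}^{g-1}\frac{(d-1)^i}{2i}-\frac{c_g(d-1)^{\lfloor(3g-1)/2\rfloor}}{12d(d-2)n}+O\Bigl(\frac{g(d-1)^{g-1}}n\Bigr)\Biggr).\]
\end{theorem}

Regularity lets us evaluate all terms but one in the alternating sums of Section~\ref{upper}. We do this first.

\begin{lemma}\label{forest}
In Case I, $D=\psi(\gamma)-1+O(k^2/n)$. In Case II, $D=\psi(K)-\psi(\gamma)+O(\lambda q^{-k/2})$.
\end{lemma}
\pf {\em Case I.} Let $S\ne\Gamma$. Then $F=K_0\cup S$ splits the $k$ vertices of $\gamma$ into $m\ge1$ paths, of lengths $a_1,\dots,a_m\ge0$, and $W_F=W$. Consider the $(n)_k(dq)^k$ sequences of $k$ corners at distinct vertices. By symmetry, $\Pr(A_F)\psi(F)$ is the $W$-weighted average, over $\alpha$, of the proportion of these sequences whose edges in the positions of $F$ belong to $\alpha$. Only matchings $\alpha$ of girth at least $k$ have nonzero weight. Fix one.

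For the $i$th path choose a non-backtracking walk of length $a_i$ in $\alpha$, with a further mini-vertex at each end. There are $Nq^{a_i+1}$ choices. Make them uniformly and independently. Two of the walks have fewer than $k$ edges together, so their union is a forest. If they meet, they therefore have exactly one more common vertex than common edges. Each vertex and each edge of a walk is uniformly distributed. So, even given walk $i$, walk $j$ meets it with probability
\[\xi_{ij}=\frac{(a_i+1)(a_j+1)}n-\frac{2a_ia_j}N.\]
These events are thus pairwise independent. By the Bonferroni inequalities the walks are disjoint with probability $1-\sum_{i<j}\xi_{ij}+O(k^4/n^2)$. Consequently
\begin{align*}
\psi(F)&=\Bigl(1-\sum_{i<j}\xi_{ij}+O(k^4/n^2)\Bigr)\frac{n^k}{(n)_k}\prod_{i=1}^{|F|}\Bigl(1-\frac{2i-1}N\Bigr)\\
&=1+\frac1n\sum_i\binom{a_i+1}2-\frac1N\sum_ia_i^2+O(k^4/n^2).
\end{align*}
Let $\pi(F)$ be the number of paths of positive length in $F$, and put
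\[\Lambda(F)=1+(1/n-2/N)\pi(F)+|F|/N.\]
We have shown that $\psi(F)=\Lambda(F)+O(k^4/n^2)$. The same definition gives $\Lambda(\gamma)=1+O(k^2/n)$.

The alternating sum over $S\subseteq\Gamma$ of a constant is 0. That of the indicator that a given path lies in $K_0\cup S$ is 0 or 1. So the alternating sum of $\Lambda(K_0\cup S)$ is $O(k^2/n)$. The errors add up to $O(2^{|\Gamma|}k^4/n^2)$, which is $O(k^2/n)$ by (\ref{few}). This proves the first claim.

{\em Case II.} Let $S\ne\Gamma$. Then $K_0\cup S=\gamma\cup F$, where $F$ is $R$ with $m\ge1$ edges deleted, and $W_{\gamma\cup F}=W_\gamma$. There are $(d-2)^2(qN)^{\ell-1}(1+O(k^2/n))$ matchings that could serve as $R$, with the same $u,v,\ell$. By symmetry,
\[\Pr(A_F\mid A_\gamma)\,\psi(\gamma\cup F)/\psi(\gamma)\]
is an average of the proportion of them whose edges in the positions of $F$ belong to $\alpha$. The average is over matchings $\alpha\supseteq\gamma$ of girth at least $k$.

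Choose non-backtracking walks for the $m+1$ pieces of $F$, the outer two leaving $\gamma$ at $u$ and $v$. There are $(d-2)^2N^{m-1}q^{\ell-1}$ choices. The outer walks have total length less than $k/2$. They neither meet nor return to $\gamma$, since that would create a cycle shorter than $k$. The other walks are independent and have uniform vertices, so they cause a collision with probability $O(k^2/n)$. The proportion is therefore $N^{-|F|}(1+O(k^2/n))$, and $\psi(\gamma\cup F)=\psi(\gamma)+O(k^2/n)$.

The signs of the terms with $S\ne\Gamma$ add up to $-1$. By (\ref{few}) the total error is $O(q^{k/3}k^2/n)=O(\lambda q^{-k/2})$. \qed

\noindent{\bf Proof of Theorem~\ref{regular}:} Put $r=g-1$ and let $1\le k\le r$. Then $k\lambda=o(1)$ by (\ref{range}).

A double chord of $\gamma$ joins two vertices at some distance $a\le k/2$ on $\gamma$, and has length $\ell\le a$. For given end vertices and length, the sum of $\Pr(A_Q\mid A_{K_0})$ is
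\[\frac{(d-2)^2q^{\ell-1}}N\bigl(1+O(k^2/n)\bigr).\]
The sum over all double chords is $O(kq^{k/2}/n)$. By Theorem~\ref{alt}, Lemma~\ref{forest} and Lemma~\ref{basic}(iii), Case I gives $\psi(\gamma)=1+O(kq^{k/2}/n)$. Case II, with $R=Q$, then gives
\[\psi(\gamma\cup Q)=1+O\bigl(\lambda q^{-\ell}+k\lambda q^{-(\ell+a)/2}+kq^{k/2}/n\bigr).\]
Substitute this back into Case I. Replacing $\psi(\gamma\cup Q)$ by 1 costs at most a constant times
\[\sum_{a\le k/2}\ \sum_{\ell\le a}\frac{kq^\ell}n\bigl(\lambda q^{-\ell}+k\lambda q^{-(\ell+a)/2}+kq^{k/2}/n\bigr)=O(k^3\lambda/n)=O(k^2/n).\]
We obtain
\begin{equation}\label{psi}
\psi(\gamma)=1+\frac{k(d-2)^2}{2qN}\sum_{\substack{a+b=k\\1\le\ell\le\min(a,b)}}q^\ell\,t_{a+\ell}\,t_{b+\ell}+O(k^2/n).
\end{equation}

Now use (\ref{interp}) and (\ref{mean}). The integral of $t_{a+\ell}t_{b+\ell}$ over $s\in[0,1]$ is $1/\tau$, where $\tau$ counts how many of $a+b$, $a+\ell$, $b+\ell$ equal $k$. Symmetrizing in $a,b,\ell$ turns the sum into one third of the sum over all positive triples whose largest pairwise sum is $k$. Summing over $k\le r$, with $P_1=1$, gives
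\begin{equation}\label{theta}
\log P_g=-\sum_{k=1}^r\frac{q^k}{2k}-\frac{(d-2)^2}{12qN}\sum_{\substack{a,b,\ell\ge1\\a+b,\ a+\ell,\ b+\ell\le r}}q^{a+b+\ell}+O(rq^r/n).
\end{equation}

Drop the condition $a,b,\ell\ge1$. For given $\ell\le0$ and $a+b=r-i$ there are $r+i+2|\ell|+1$ triples, so the last sum changes by $O(rq^r)$. The integer triples correspond bijectively to their slacks $s_1,s_2,s_3\ge0$ in the three inequalities, subject to $\sum s_i\equiv r\pmod2$. Moreover $a+b+\ell=(3r-\sum s_i)/2$. The extended sum is therefore
\[\frac{q^{3r/2}}2\Bigl((1-q^{-1/2})^{-3}+(-1)^r(1+q^{-1/2})^{-3}\Bigr)=\frac{c_g\,q^{\lfloor3r/2\rfloor+2}}{(q-1)^3}.\]
Together with (\ref{count}), this proves the theorem. \qed

\begin{corollary}\label{threshold}
For $d$-regular graphs, the Poisson formula (\ref{poisson}) holds if
\[(d-1)^{\lfloor3(g-1)/2\rfloor}=o(n).\]
Within the range (\ref{range}), this condition is also necessary.
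\end{corollary}
\pf The condition implies (\ref{range}), and the correction term in Theorem~\ref{regular} has order exactly $(d-1)^{\lfloor3(g-1)/2\rfloor}/n$. \qed

\begin{corollary}
For $3\le d=o(n^{1/3})$, a uniform random simple $d$-regular graph on $n$ vertices is triangle-free with probability
\[\exp\Bigl(-\frac{(d-1)^3}6-\frac{d^4}{4n}+O\Bigl(\frac{d^3}n\Bigr)\Bigr).\]
\end{corollary}
\pf Divide the case $g=4$ of Theorem~\ref{regular} by the case $g=3$. \qed

The case $g=3$ recovers the formula of McKay and Wormald in its full range. For fixed $d$, the theorem applies whenever
\[g\le\log_{d-1}n-\log_{d-1}\log n-\omega(1).\]
This is close to the limit of the formula. If $(d-1)^{g-1}\ge2gN\log N$, the main term in Theorem~\ref{regular} is positive and at most $N^{-N/2}$, so it is not asymptotic to any integer. For fixed $d$, this happens as soon as $g$ exceeds $\log_{d-1}n+2\log_{d-1}\log n$ by a suitable constant.

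\subsection{Applications II: Regular bipartite graphs}
In \cite{MWW} the Poisson formula is also proved for regular bipartite graphs, again when $(d-1)^{2g-3}=o(n)$. For $g=4$ the second term is due to McKay and Wang \cite{MWa}.

\begin{theorem}\label{bipartite}
Let $d\ge3$, let $g\ge4$ be even, and assume $g(d-1)^{g-2}=o(n)$. The number of $d$-regular bipartite graphs with two given classes of $n$ vertices and girth at least $g$ is
\[\frac{(dn)!}{(d!)^{2n}}\exp\Biggl(-\sum_{i=1}^{(g-2)/2}\frac{(d-1)^{2i}}{2i}-\frac{(d-1)^{3g/2-1}}{6d(d-2)n}+O\Bigl(\frac{g(d-1)^{g-2}}n\Bigr)\Biggr).\]
\end{theorem}
\pf Let $\alpha$ be a uniform perfect matching of $K_{N,N}$, with $N=dn$. Now $\Pr(A_M)=1/(N)_{|M|}$, and only even $k\le r=g-2$ occur. Planting preserves bipartiteness. The side of each inner vertex of a chord is determined, and each side has $qN$ corners. Thus the upper bounds of Sections~\ref{gen} and~\ref{upper} hold with the same proofs, the walk in Lemma~\ref{walk} moving to a random mini-vertex on the opposite side. Case II of Lemma~\ref{forest} is also unchanged. Three computations change.

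First, the main term of (\ref{mean}) is $q^k/k$.

Second, in Case I of Lemma~\ref{forest}, let the $i$th path have $b_i$ vertices on one side and $w_i$ on the other. Then $\xi_{ij}=(b_ib_j+w_iw_j)/n-a_ia_j/N$, and the same calculation gives
\[\psi(F)=1+\frac1n\sum_i\Bigl(\binom{b_i}2+\binom{w_i}2\Bigr)-\frac1N\sum_i\binom{a_i}2+O(k^4/n^2).\]
The two sums count the paths in $F$ of positive even length and of length at least two. So their alternating sums are again $O(k^2)$, and the lemma holds.

Third, (\ref{psi}) is restricted to $a\equiv b\equiv\ell\pmod2$. Hence in (\ref{theta}) the first sum becomes $\sum q^k/k$ over even $k\le r$, the number 12 becomes 6, and all three slacks are even. The extended sum equals $q^{3r/2}(1-1/q)^{-3}$. Finally, each simple graph arises from $(d!)^{2n}$ of the $N!$ matchings. \qed

\subsection{Applications III: General degree sequences}
For $g=3$, McKay and Wormald \cite{MW} gave second-order terms for general degree sequences. For general $g$ the closest earlier result is \cite[Theorem 9]{LS}. The new term is governed by
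\[\sigma^2=\frac1N\sum_id_i(d_i-1-\nu)^2,\]
the variance of the degree at a random mini-vertex.

\begin{theorem}\label{general}
Let $g\ge3$ and $\nu\ge2$. Put $\eta=\Delta^2\nu^{(3g-5)/2}/N$ and assume $g\eta=o(1)$. The number of labelled graphs with degrees $d_1,\dots,d_n$ and girth at least $g$ is
\[\frac{(N-1)!!}{\prod_id_i!}\exp\Biggl(-\sum_{i=1}^{g-1}\frac{\nu^i}{2i}+\frac{\sigma^4}{4\nu^3(\nu-1)N}\Bigl(\sum_{i=1}^{g-1}\nu^i\Bigr)^2+O(\eta+g^2\eta^2)\Biggr).\]
In particular, in this range (\ref{poisson}) holds if and only if $\sigma^4\nu^{2g-6}=o(N)$.
\end{theorem}
\pf Let $k\le g-1$ and $\eta_k=L\nu^{3k/2}$. Then $\eta_{g-1}=\eta$ and $k\lambda=o(1)$. In Section~\ref{gen} take $K=\Gamma=\gamma$, so that $\psi(\gamma)-1=\av{f(\gamma)-f(\emptyset)}$.

Fix $S\in\{\emptyset,\gamma\}$. Consider the short one-chord circuits of $\alpha$ with $\chi_C(S)=1$, and let $X$ be their number. Then $f(S)$ differs from $1-\sum_Ct_{|C|}$, summed over these circuits, by at most $X(X-1)$ plus the number of short circuits with two or more chords. By Lemma~\ref{basic}, the latter circuits contribute $O(k^3\lambda L)$.

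We bound $\av{X(X-1)}$ by considering the two chords $Q,Q'$ of a pair.
\begin{itemize}
\item If $Q=Q'$, one passage has at least $k/2$ edges. These pairs contribute $O(kL\nu^{k/2})$.
\item Edge-disjoint pairs contribute $O(k^2\lambda^2)$ by Lemma~\ref{basic}.
\item Otherwise $Q'\setminus Q$ has at most $k$ edges. They form $j\ge1$ paths with ends at vertices of $\gamma\cup Q$, and these paths, in order, determine $Q'$ up to $O(1)$ choices. A path of length $i$ can be chosen in $O(k^2\Delta^2)(\nu N)^{i-1}$ ways. Given $Q$, this yields a factor $\sum_jk^{j-1}(ck^2L)^j\nu^k=O(k^2\lambda)$. These pairs contribute $O(k^3\lambda^2)$.
\end{itemize}

For a chord $Q$ of length at most $k+1$ we have $W_Q\le W^Y$, and so $\av{A_Q}\ge\Pr(A_Q)\psi(Q)$. Lemma~\ref{basic}(iii), applied to $Q$, and Lemma~\ref{apriori} now give $\av{A_Q}=N^{-|Q|}(1+O(k\lambda))$. Thus the chords of length $i\le k+1$ between two given terminals contribute $\nu^{i-1}N^{-1}(1+O(k\lambda))$.

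Let the vertices of $\gamma$ have degrees $b_1+2,\dots,b_k+2$ in cyclic order. We count passages without orientation. For $S=\emptyset$ there are $\sum_i\binom{b_i+2}2$ usable passages, all with $a=0$. For $S=\gamma$ there are $k$ jumps, $\sum_i\binom{b_i}2$ passages with $a=0$, and $\sum_ib_ib_{i+a}$ passages with $a$ edges for $1\le a<k$. Grouping the circuits by their length $j$, we find
\[\psi(\gamma)=1+\sum_{j=1}^kt_j\frac{\nu^{j-1}}N\sum_{i=1}^k\Bigl(2b_i+1-\nu-\sum_{a=1}^{j-1}\frac{b_ib_{i+a}}{\nu^a}\Bigr)+O(k^3\lambda^2+kL\nu^{k/2}).\]

The double sum is always $O(k\lambda)$. So in averaging over $\gamma$ we may treat the $k$ corners as independent and uniform, at a cost of $O(k^3\lambda L)$. The mean of $b_i$ is then $\beta=\nu-1+\sigma^2/\nu\le\Delta$. The mean of the bracket is
\[2\beta+1-\nu-\frac{\beta^2(1-\nu^{1-j})}{\nu-1}=-\frac{\sigma^4}{\nu^2(\nu-1)}+O(\Delta^2\nu^{-j}).\]
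By (\ref{interp}) and (\ref{mean}),
\[\log\frac{P_k}{P_{k+1}}=\frac{\nu^k}{2k}-\frac{\sigma^4\nu^k}{2\nu^3(\nu-1)N}\Bigl(\sum_{j=1}^{k-1}\nu^j+\frac{\nu^k}2\Bigr)+O(\eta_k+k^2\eta_k^2).\]
Sum over $k\le g-1$ and use (\ref{count}). The new term has order $\sigma^4\nu^{2g-6}/N$, which gives the last assertion. \qed

The hypotheses of \cite[Theorem 9]{LS} include average degree at least 3, which forces $\nu\ge2$, and $g^6\Delta^2\nu^{2g-4}=o(N)$. Since $(3g-5)/2\le2g-4$ and $\sigma^2\le\Delta\nu$, Theorem~\ref{general} contains their girth formula. For regular sequences and odd $g$, the correction in Theorem~\ref{regular} has order exactly $\eta$. So the exponent $(3g-5)/2$ in Theorem~\ref{general} cannot be lowered for odd $g$.

\end{document}
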